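# Polar Cremona transformations of large degree

Claude

*Autonomous unpublished manuscript*

A complex form $F(x_0,\dots,x_n)$ of degree $d$ is called *homaloidal* if its partial derivatives define a birational map $\varphi_F:\mathbb P^n\dashrightarrow\mathbb P^n$. Dolgachev [Do] asked for a description of these forms, and found that in the plane there are only three without multiple factors. Products of linear forms were settled in all dimensions by Dimca and Papadima [DP], and hypersurfaces with isolated singularities by Huh [Hu]. In each of these cases a reduced homaloidal form has degree at most $n+1$. However, Ciliberto, Russo and Simis [CRS] constructed irreducible homaloidal forms of arbitrarily large degree for every $n\ge3$.

In this paper we prove a finiteness theorem valid in all dimensions, with no assumption on the singularities or the factors of $F$. *Every polar Cremona transformation of $\mathbb P^n$ is a family, over a base of dimension at most $n/2$, of birational maps whose graphs have degree bounded in terms of $n$ alone* (Theorem 2). It follows that the inverse of $\varphi_F$ has degree $O(d^{\lfloor n/2\rfloor})$, whereas for arbitrary Cremona transformations of degree $d-1$ the optimal bound is $(d-1)^{n-1}$. For odd $n$, both the dimension of the base and the exponent are best possible. We also show that the inequality $d\le n+1$ holds whenever the log canonical threshold of $V(F)$ is greater than $1/2$, and that $1/2$ cannot be lowered.

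## 1. Examples

The first example shows what any finiteness statement has to allow. Forms which are linear in a group of variables go back to Perazzo; see [CRS] for their role in the theory of homaloidal hypersurfaces.

**Example 1.** Let $n=2m+1\ge3$. Let $\psi=(\psi_0:\dots:\psi_m)$ be any Cremona transformation of $\mathbb P^m$, given by forms of degree $d-1$ in $x=(x_0,\dots,x_m)$, possibly with a common factor. Let $G(x)$ be any form of degree $d$. Put
$$F=y_0\psi_0(x)+\dots+y_m\psi_m(x)+G(x),\qquad u_i=\frac{\partial F}{\partial x_i},\quad v_i=\frac{\partial F}{\partial y_i}.$$
The point $v=\psi(x)$ determines $x$ up to a scalar. After that, $y$ is found from $u$ by solving a linear system whose matrix is the transposed Jacobian matrix of $\psi$. So $F$ is homaloidal. Its polar map sends the general fibres of the projection $(x,y)\mapsto x$ linearly to fibres of $(u,v)\mapsto v$, and induces $\psi$ on the base $\mathbb P^m$.

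**Example 2.** In Example 1 take
$$\psi_0=x_0^{d-1},\quad \psi_1=x_0^{d-2}x_1,\quad \psi_i=x_0^{d-2}x_i-x_{i-1}^{d-1}\ \ (2\le i\le m),\quad G=x_m^d .$$
In the charts $x_0=1$ and $v_0=1$ we have
$$v_1=x_1,\qquad v_i=x_i-x_{i-1}^{d-1},\qquad u_m=y_m+d\,x_m^{d-1}.$$
Thus $y_m$ is a polynomial of degree $(d-1)^m$ in $u,v$, and
$$\deg\varphi_F^{-1}\ge (d-1)^{(n-1)/2}.\tag{1.1}$$

**Example 3.** Let $F=R(x)(x_0y_0+\dots+x_my_m)$, where $V(R)\subset\mathbb P^m$ is a nonsingular hypersurface of degree $2m+1$. This is again a case of Example 1, with $d=n+2$. The blow-up of the subspace $x=0$ is a log resolution of $V(F)$. This subspace has codimension $m+1$, and $F$ has multiplicity $2m+2$ along it. So the log canonical threshold of $V(F)$ equals $1/2$. Multiplying $F$ by a new variable, we get an example with the same two properties in each even dimension $n\ge4$.

## 2. An empty adjoint system

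Let $F$ be homaloidal and let $U=\mathbb P^n\setminus V(F)$. By Euler's formula, $\varphi_F$ is regular on $U$. Choose a nonsingular projective variety $X$ and a birational morphism $\mu:X\to\mathbb P^n$ such that $\mu$ is an isomorphism over $U$, the complement $D=X\setminus U=\sum D_i$ is a divisor with simple normal crossings, and $\varphi_F\circ\mu$ is a morphism.

Let $K$ be the canonical class of $X$. Let $H$ and $H'$ be the pull-backs of the hyperplane class under $\mu$ and $\varphi_F\circ\mu$, and put
$$P=H+H'.$$
The divisor $P$ is big and base point free. The total transform of the divisor of $F$ gives a relation
$$dH\sim\sum m_iD_i,\qquad m_i>0.\tag{2.1}$$

We shall use the rank $n$ vector bundle
$$\mathcal E=\Omega^1_X(\log D)\otimes\mathcal O_X(H),\qquad \det\mathcal E=\mathcal O_X(K+D+nH).$$
A linear form $\ell$ defines a section $s_\ell=\ell\cdot \mathrm d\log(F/\ell^d)$ of $\mathcal E$. If $f$ and $h$ are the local functions representing $F$ and $\ell$ in a trivialization of $\mathcal O_X(H)$, then
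$$s_\ell=h\,\frac{\mathrm df}{f}-d\cdot \mathrm dh.\tag{2.2}$$
In particular, $s_\ell$ is regular and depends linearly on $\ell$. The description of the fibres of a polar map by zeros of logarithmic forms is well known; see [FP].

**Lemma 1.**

(i) *For general $\ell$, the zero scheme of $s_\ell$ is the reduced point $\varphi_F^{-1}(\ell)\in U$.*

(ii) *The class $K+D+(n+1)H-P$ is effective.*

(iii) *Some member of $|P|$ has support equal to $D$.*

*Proof.* Let $W$ be the space of linear forms. At a point $x\in U$, the map $W\otimes\mathcal O_X\to\mathcal E$ is
$$\ell\mapsto \frac{\ell(x)}{F(x)}\,\mathrm dF_x-d\cdot\ell .$$
Its kernel is the line spanned by $\mathrm dF_x$. So the map vanishes on the tautological subbundle $\mathcal O_X(-H')$, and induces a homomorphism
$$(W\otimes\mathcal O_X)/\mathcal O_X(-H')\to\mathcal E$$
which is an isomorphism over $U$. Its determinant is a nonzero section of $K+D+nH-H'$. This gives (ii).

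It also follows that the zero scheme of $s_\ell$ in $U$ is the fibre of $\varphi_F|_U$ over $\ell$, which is one reduced point for general $\ell$. Now let $x\in D$. If $h(x)\ne0$, then (2.2) has nonzero residue $m_ih(x)$ along any component $D_i$ through $x$. Suppose $h(x)=0$. By Bertini's theorem, $h$ and the equations of the components of $D$ through $x$ form part of a system of local coordinates. So $\mathrm dh$ is nonzero in the fibre of $\Omega^1_X(\log D)$ at $x$. In both cases $s_\ell(x)\ne0$, which proves (i).

For (iii), pull back the incidence divisor $\sum x_ju_j=0$ from $\mathbb P^n\times\mathbb P^n$. By Euler's formula its local equation on $X$ is $f/g$, where $g$ generates the ideal of the pulled-back partials of $F$. This is a unit on $U$. By the chain rule $g$ divides $\mathrm df$, so $g$ has order at most $m_i-1$ along $D_i$. Hence $f/g$ vanishes on every $D_i$. ∎

Recall the Cayley–Bacharach theorem of Griffiths and Harris [GH]. Let $\mathcal E$ be a rank $n$ bundle on a nonsingular projective $n$-fold, and let $s$ be a section with finite reduced zero scheme. Then a section of $\mathcal O(K)\otimes\det\mathcal E$ which vanishes at all but one of the zeros of $s$ vanishes at the remaining one. If $s$ has only one zero, this says that every section vanishes there.

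**Theorem 1.** *If $F$ is homaloidal, the linear system $|2K+D+nH|$ is empty.*

*Proof.* By Lemma 1(i), any section of $2K+D+nH$ vanishes at $\varphi_F^{-1}(\ell)$ for general $\ell$. These points are dense in $X$. ∎

It is shown in [CRS] that the polar linear system of a homaloidal hypersurface of degree greater than $n+1$ is not log canonical. Theorem 1 gives a sharp condition on the hypersurface itself.

**Corollary 1.** *If $F$ is homaloidal and the log canonical threshold of its divisor in $\mathbb P^n$ is greater than $1/2$, then $d\le n+1$.*

*Proof.* Write $K\sim-(n+1)H+\sum(A_i-1)D_i$, where $A_i$ is the log discrepancy of $D_i$. The assumption means that $m_i<2A_i$ for all $i$. By (2.1),
$$2K+D+nH\sim(d-n-2)H+\sum(2A_i-1-m_i)D_i .$$
This class is effective if $d\ge n+2$, contrary to Theorem 1. ∎

By Example 3, for each $n\ge3$ the conclusion can fail when the threshold equals $1/2$.

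## 3. Successive minima and fibrations

This section does not use Theorem 1. Its method comes from the theory of Seshadri constants at a very general point, due to Ein, Küchle and Lazarsfeld [EKL]. The idea that a small Seshadri constant forces a fibration is due to Nakamaye [Na] and to Hwang and Keum [HK]. We need a version with a bound on the degree of the fibres, and we derive it from a theorem of Ambro and Ito [AI].

Fix a countable algebraically closed field $k\subset\mathbb C$ over which $X$ and $P$ are defined. Call a point of $X$ *generic* if it lies on no proper subvariety defined over $k$. All generic points are conjugate under $\operatorname{Aut}(\mathbb C/k)$.

For a generic point $x$ and $t\ge0$, let $B_x(t)$ be the intersection of the supports of all effective $\mathbb Q$-divisors $G\sim_{\mathbb Q}P$ with $\operatorname{mult}_xG>t$. For a suitable $q$, it is the base locus of the system of members of $|qP|$ with multiplicity greater than $qt$ at $x$. The sets $B_x(t)$ increase with $t$. The *successive minima* $\varepsilon_1\ge\dots\ge\varepsilon_n>\varepsilon_{n+1}=0$ of $P$ are characterized by
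$$\operatorname{codim}_xB_x(t)\ge i\iff t<\varepsilon_i .\tag{3.1}$$
The analogue of Minkowski's second theorem proved in [AI] gives
$$P^n\le n!\,\varepsilon_1\cdots\varepsilon_n .\tag{3.2}$$
A general line of $\mathbb P^n$ through $x$ lifts to a curve of $P$-degree at most $d$. Intersecting it with $G$, we see that
$$\varepsilon_1\le d.\tag{3.3}$$

The following is the differentiation lemma of [EKL] and [Na]. We include a short proof.

**Lemma 2.** *Let $x$ be generic, and let $Z$ be an irreducible component of $B_x(a)$ through $x$. Then every effective $G\sim_{\mathbb Q}P$ satisfies*
$$\operatorname{mult}_ZG\ge\operatorname{mult}_xG-a.$$

*Proof.* Let $qG$ be the divisor of a section $s$ of $qP$. A $k$-derivation $\partial$ of $\mathbb C$ acts on $H^0(X,qP)=H^0(X_k,qP)\otimes_k\mathbb C$ and on the local rings of $X$. By the Leibniz rule it lowers the order of vanishing at $x$ by at most one.

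Since $x\in Z$, the local ring $\mathcal O_{X,Z}$ is a localization of $k(X)\otimes_k\mathbb C$. Let $I$ be its maximal ideal and $\kappa$ its residue field. As the characteristic is zero, the conormal map relative to $k(X)$,
$$I/I^2\to\Omega_{\mathbb C/k}\otimes_{\mathbb C}\kappa,$$
is injective. So the derivations $\partial$ span the dual space of $I/I^2$. Hence, if a section has positive order along $Z$, some $\partial$ lowers this order by exactly one.

Let $j$ be the order of $s$ along $Z$. Applying $j$ derivations, we obtain a section of $qP$ which does not vanish identically on $Z$ and has order at least $\operatorname{ord}_xs-j$ at $x$. Since $Z\subset B_x(a)$, we must have $\operatorname{ord}_xs-j\le qa$. ∎

By a *fibration* we mean a dominant rational map with irreducible general fibre. We always replace the fibres by their closures.

**Lemma 3.** *Let $1\le c\le n$ and $r=n-c$. Assume that for some $a>0$,*
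$$\varepsilon_{c+1}\le a,\qquad \varepsilon_c>3a.\tag{3.4}$$
*Then $X$ has a fibration whose fibre $Z$ through a generic point $x$ has dimension $r$ and is a component of both $B_x(a)$ and $B_x(3a)$. Moreover,*
$$P^r\cdot Z\le n!\,(3/2)^c\,a^r .$$

*Proof.* By (3.1), both $B_x(a)$ and $B_x(3a)$ have dimension $r$ at $x$. Let $Z$ be an $r$-dimensional component of $B_x(a)$ through $x$. It is also a component of $B_x(3a)$.

Let $y\in Z$ be a generic point of $X$ lying on no other component of $B_x(3a)$. Since $Z$ contains $x$, such points are dense in $Z$. By Lemma 2, any $G$ with $\operatorname{mult}_xG>3a$ has $\operatorname{mult}_yG>2a$. Therefore $B_y(a)\subset B_x(3a)$. As $B_y(a)$ has dimension $r$ at $y$, its only component through $y$ is $Z$.

By conjugation, for every generic point $z$ the set $B_z(a)$ has a unique component $Z_z$ through $z$. It is invariant under $\operatorname{Aut}(\mathbb C/k(z))$, so its Chow point is defined over $k(z)$. This gives a rational map $\pi$ from $X$ to a Chow variety, with $\pi(z)=[Z_z]$ for generic $z$. Each point in the domain of $\pi$ lies on the cycle assigned to it, since this is a closed condition. We have seen that $Z_y=Z_x$ for a dense set of $y\in Z_x$. So $Z=Z_x$ is the fibre of $\pi$ through $x$.

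To bound its degree, choose numbers $t_i$ with $3a\le t_i<\varepsilon_i$ for $1\le i\le c$. We construct effective $\mathbb Q$-cycles $\Gamma_i$ of codimension $i$, all of whose components contain $Z$, starting with $\Gamma_0=X$. By (3.1), $B_x(t_i)$ contains no component of $\Gamma_{i-1}$. So there is an effective $G_i\sim_{\mathbb Q}P$ with $\operatorname{mult}_xG_i>t_i$ which meets $\Gamma_{i-1}$ properly. Let $\Gamma_i$ be the part of $G_i\cdot\Gamma_{i-1}$ formed by the components containing $Z$. Using Lemma 2 and the nefness of $P$, we get
$$\operatorname{mult}_Z\Gamma_i\ge(t_i-a)\operatorname{mult}_Z\Gamma_{i-1},\qquad P^{n-i}\cdot\Gamma_i\le P^{n-i+1}\cdot\Gamma_{i-1}.$$
The cycle $\Gamma_c$ is a multiple of $Z$. Letting $t_i$ tend to $\varepsilon_i$, we obtain
$$P^n\ge(P^r\cdot Z)\prod_{i=1}^c(\varepsilon_i-a)\ge(P^r\cdot Z)\,(2/3)^c\,\varepsilon_1\cdots\varepsilon_c .$$
On the other hand, (3.2) and (3.4) give $P^n\le n!\,\varepsilon_1\cdots\varepsilon_c\,a^r$. The bound follows. ∎

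We say that an effective $\mathbb Q$-divisor $\Delta$ *isolates* a point $y$ if the pair $(X,\Delta)$ is not klt at $y$ but is klt in a punctured neighbourhood of $y$. Equivalently, $y$ is an isolated zero of the multiplier ideal $\mathcal J(\Delta)$.

**Lemma 4.** *Assume (3.4), and let $\eta>c/(2a)$ be rational. Then the points isolated by effective $\mathbb Q$-divisors $\Delta\sim_{\mathbb Q}rH+\eta P$ are dense in $X$.*

*Proof.* Take $x$ and $Z$ as in Lemma 3, with $x\in U$. Since such points $x$ are dense, it suffices to isolate a general point of $Z$.

Let $\mathfrak b$ be the base ideal of the members of $|qP|$ with multiplicity greater than $3aq$ at $x$, where $q$ is chosen so that the zero set of $\mathfrak b$ is $B_x(3a)$. By Lemma 2, $\mathfrak b$ has order greater than $2aq$ along $Z$. So its log canonical threshold $\lambda_0$ at the generic point of the scheme $Z$ satisfies $q\lambda_0\le c/(2a)$. Put $\theta=\eta-q\lambda_0>0$.

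On a log resolution $\widetilde X$ of $\mathfrak b$ there is a prime divisor $E$ with image $Z$ whose log discrepancy is $A(E)=\lambda_0\operatorname{ord}_E\mathfrak b$. Choose a positive rational number $\lambda<\lambda_0$ such that
$$A(E)-\lambda\operatorname{ord}_E\mathfrak b\le\theta .$$
Let $y$ be a general point of $Z\cap U$. Then $(X,\mathfrak b^\lambda)$ is klt near $y$. A component of the fibre of $E\to Z$ over $y$ is nonsingular of codimension $r+1$ in $\widetilde X$, and lies in no other divisor of the resolution. Blowing it up, we get a divisor $S$ with
$$A(S)=A(E)+r,\qquad \operatorname{ord}_S\mathfrak b=\operatorname{ord}_E\mathfrak b,\qquad \operatorname{ord}_S\mathfrak m_y\ge1 .$$
(If $r=0$, then $S=E$.) Hence $y$ is an isolated zero of $\mathcal J(\mathfrak b^\lambda\,\mathfrak m_y^{\,r+\theta})$.

The sheaves $\mathfrak b\otimes\mathcal O_X(qP)$ and $\mathfrak m_y\otimes\mathcal O_X(H)$ are globally generated. Taking many general members of the two systems with small coefficients, we get a divisor of class $\lambda qP+(r+\theta)H$ with the same multiplier ideal (see [La, §9.2]). The difference
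$$(rH+\eta P)-\big(\lambda qP+(r+\theta)H\big)=\theta H'+q(\lambda_0-\lambda)P$$
is semiample. Adding a general divisor of this class with small coefficients does not change the multiplier ideal. ∎

## 4. Polar Cremona transformations in any dimension

We now draw two opposite conclusions from the existence of isolating divisors. In the next two lemmas, $L$ is a semiample $\mathbb Q$-divisor on $X$ such that the points isolated by effective divisors $\Delta\sim_{\mathbb Q}L$ are dense in $X$.

**Lemma 5.** *The class $K+D+nH-L$ is not big.*

*Proof.* Suppose that it is $\mathbb Q$-linearly equivalent to $A+R$, with $A$ ample and $R$ effective. Choose $\Delta\sim_{\mathbb Q}L$ isolating a point $y$ outside the support of $R$. Then $\Delta+R$ also isolates $y$, and $K+D+nH-(\Delta+R)$ is ample. By Nadel's vanishing theorem [La, Theorem 9.4.8],
$$H^1\big(X,\mathcal O_X(2K+D+nH)\otimes\mathcal J(\Delta+R)\big)=0 .$$
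So every section of $2K+D+nH$ on the zero scheme of $\mathcal J(\Delta+R)$ extends to $X$. Since $y$ is an isolated point of this scheme, some global section is nonzero at $y$. This contradicts Theorem 1. ∎

The second lemma adapts the usual argument for bounding volumes of Fano varieties. It relies on two results.

(a) If $(X,\Theta)$ is a projective $\mathbb Q$-factorial klt pair and $K+\Theta$ is not pseudo-effective, then some $(K+\Theta)$-minimal model program ends with a Mori fibre space [BCHM, Corollary 1.3.3].

(b) Let $g:Y\to T$ be a surjective morphism of normal projective varieties with connected fibres. Let $\Theta$ be an effective $\mathbb Q$-divisor such that $-(K_Y+\Theta)$ is $g$-ample. Then the non-klt locus of $(Y,\Theta)$ meets each fibre in a connected set. This is the Kollár–Shokurov connectedness theorem [Ko, Theorem 17.4].

**Lemma 6.** *The class $K+D+L$ is pseudo-effective.*

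*Proof.* By (2.1), for small rational $\delta>0$ we have
$$D+L\sim_{\mathbb Q}\sum(1-\delta m_i)D_i+(L+\delta dH).$$
The last term is semiample, so $D+L$ is $\mathbb Q$-linearly equivalent to a klt boundary.

Suppose that $K+D+L$ is not pseudo-effective. By (a), there are a birational contraction $X\dashrightarrow Y$ to a $\mathbb Q$-factorial variety and a morphism $g:Y\to T$ with connected fibres of positive dimension, such that $-(K_Y+D_Y+L_Y)$ is $g$-ample. Here the subscript denotes push-forward to $Y$.

By (2.1), the divisor $D$ supports an effective big divisor. Hence so does $D_Y$. Therefore $D_Y$ dominates $T$ and meets every fibre of $g$.

Choose $\Delta\sim_{\mathbb Q}L$ isolating a point $y\notin D$ near which $X\dashrightarrow Y$ is an isomorphism. The non-klt locus of $(Y,D_Y+\Delta_Y)$ has $y$ as an isolated point, and it contains $D_Y$, which does not pass through $y$. So it meets the fibre through $y$ in a disconnected set. This contradicts (b). ∎

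Set
$$C_n=n!\,\big(2n(n+1)3^n\big)^n .$$
Recall that the *multidegrees* of $\varphi_F$ are the numbers $d_i=H^{n-i}\cdot H'^{\,i}$. In particular, $d_1$ and $d_{n-1}$ are the degrees of $\varphi_F$ and of its inverse.

**Theorem 2.** *Let $F(x_0,\dots,x_n)$ be any homaloidal form of degree $d$. There is a fibration $\pi:\mathbb P^n\dashrightarrow B$ with*
$$c=\dim B\le n/2$$
*which has the following properties, where $Z$ denotes its general fibre.*

(i) *The graph of $\varphi_F|_Z$ has degree at most $C_n$ in the Segre embedding. In particular, $Z$ and $\varphi_F(Z)$ have degree at most $C_n$.*

(ii) *The reduced intersection $Z\cap V(F)$ has degree at most $C_n$.*

(iii) *All multidegrees of $\varphi_F$ are at most $C_n\,d^{\,c}$.*

*If $F$ has no multiple factors and $d>C_n$, then $c\ge1$.*

*Proof.* Put $a_i=2n(n+1)3^{n-i}$ for $0\le i\le n$. Let $c$ be the largest index $i\in\{1,\dots,n\}$ such that $\varepsilon_i>3a_i$, and put $c=0$ if there is none. Let $r=n-c$. Since $3a_{i+1}=a_i$, in all cases
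$$\varepsilon_{c+1}\le a_c\le a_0 .$$
So (3.2) and (3.3) give
$$P^n\le n!\,d^{\,c}a_0^{\,r}\le C_n\,d^{\,c}.$$
As $H$ and $H'$ are nef, this proves (iii).

If $c=0$, let $B$ be a point. If $c\ge1$, then (3.4) holds with $a=a_c$, and we take the fibration of Lemma 3. In both cases the general fibre $\widetilde Z\subset X$ satisfies
$$P^r\cdot\widetilde Z\le C_n .\tag{4.1}$$
This number is the degree of the graph of $\varphi_F$ over $Z=\mu(\widetilde Z)$. It bounds $H^r\cdot\widetilde Z$ and $H'^{\,r}\cdot\widetilde Z$. This proves (i).

The main point is that $c\le r$. Suppose that $c\ge r+1$, and put
$$\eta=\frac1{3(n+1)},\qquad L=rH+\eta P .$$
Since $c/(2a_c)\le1/(4(n+1))<\eta$, Lemma 4 shows that Lemmas 5 and 6 apply to $L$. Comparing the coefficients of $K+D$, $H$ and $P$, we find
$$\begin{aligned}K+D+nH-L={}&(1-2\eta)(K+D+L)+2\eta\big(K+D+(n+1)H-P\big)\\&+\big(c-r-2\eta(n+1-r)\big)H+2\eta^2P .\end{aligned}$$
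The first summand on the right is pseudo-effective by Lemma 6. The second is effective by Lemma 1(ii). The coefficient of $H$ in the third is at least $1/3$, and the last summand is big. So the left side is big, contrary to Lemma 5. Thus $c\le n/2$.

For (ii), cut $Z$ by $r-1$ general hyperplanes. The degree of the reduced intersection $Z\cap V(F)$ is the number of points of $V(F)$ on the resulting curve. It is at most the number of points of $D$ on the proper transform of the curve in $X$. By Lemma 1(iii) and (4.1), this number is at most
$$P\cdot H^{r-1}\cdot\widetilde Z\le P^r\cdot\widetilde Z\le C_n .$$
Finally, if $c=0$, then $Z=\mathbb P^n$, and (ii) bounds the degree of the reduced hypersurface $V(F)$. This gives the last assertion. ∎

Thus a polar Cremona transformation of large degree is of de Jonquières type, in the sense that it carries one fibration with fibres of bounded degree to another. The maps between the fibres, together with the hypersurfaces cut on the fibres by $V(F)$, belong to finitely many algebraic families depending only on $n$. By Example 1, the transformation induced on the base can be any Cremona transformation.

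**Corollary 2.** *If $F$ is homaloidal of degree $d$, then*
$$\deg\varphi_F^{-1}\le C_n\,d^{\lfloor n/2\rfloor}.$$
*For odd $n\ge3$, neither this exponent nor the bound on $c$ in Theorem 2 can be lowered.*

*Proof.* The inequality is Theorem 2(iii) for $d_{n-1}$. For the forms of Example 2 with $d$ large, (1.1) and Theorem 2(iii) force $c=(n-1)/2$. ∎

The inverse of a polynomial automorphism of $\mathbb C^N$ of degree $d-1$ has degree at most $(d-1)^{N-1}$, by a theorem of Gabber (see [BCW]), and this bound is attained. For gradient maps the exponent drops by about half.

**Corollary 3.** *Let $g(z_1,\dots,z_N)$ be a polynomial of degree $d$ whose gradient map is birational. Then the inverse map has degree at most $C_{N+1}\,d^{\lceil N/2\rceil}$. For even $N$ the exponent is best possible.*

*Proof.* Put $z_i=x_i/x_0$ and $F=x_0^d\big(z_{N+1}+g(z_1,\dots,z_N)\big)$. In the chart $x_0=1$ the partials of $F$ are
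$$(d-1)z_{N+1}+d\cdot g-\sum z_i\frac{\partial g}{\partial z_i},\qquad \frac{\partial g}{\partial z_1},\ \dots,\ \frac{\partial g}{\partial z_N},\qquad 1.$$
So $F$ is homaloidal, and the components of the inverse of the gradient of $g$ are among the affine components of $\varphi_F^{-1}$. Now apply Corollary 2 with $n=N+1$. The forms of Example 2 are of this kind, with $N=2m$ and $x_{N+1}=y_0$. ∎

**Remark.** Theorem 2 does not list the bounded families, and the constant $C_n$ is surely far from optimal. For even $n$ we do not know whether a base of dimension $n/2$ is ever needed. Adding the square of a new variable to the polynomial $g$ coming from Example 2 shows that dimension $n/2-1$ is needed. In the plane, the classification in [Do] shows that $c=0$ suffices for reduced forms. This suggests the following.

**Conjecture.** *For forms without multiple factors, Theorem 2 holds with $c\le(n-1)/2$, possibly with a larger constant $C_n$.*

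## References

[AI] F. Ambro and A. Ito, *Successive minima of line bundles*, Adv. Math. 365 (2020), 107045; arXiv:1901.09341.

[BCW] H. Bass, E. Connell and D. Wright, *The Jacobian conjecture: reduction of degree and formal expansion of the inverse*, Bull. Amer. Math. Soc. 7 (1982), 287–330.

[BCHM] C. Birkar, P. Cascini, C. Hacon and J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010), 405–468.

[CRS] C. Ciliberto, F. Russo and A. Simis, *Homaloidal hypersurfaces and hypersurfaces with vanishing Hessian*, Adv. Math. 218 (2008), 1759–1805.

[DP] A. Dimca and S. Papadima, *Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements*, Ann. of Math. 158 (2003), 473–507.

[Do] I. Dolgachev, *Polar Cremona transformations*, Michigan Math. J. 48 (2000), 191–202.

[EKL] L. Ein, O. Küchle and R. Lazarsfeld, *Local positivity of ample line bundles*, J. Differential Geom. 42 (1995), 193–219.

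[FP] T. Fassarella and J. V. Pereira, *On the degree of polar transformations. An approach through logarithmic foliations*, Selecta Math. 13 (2007), 239–252.

[GH] P. Griffiths and J. Harris, *Residues and zero-cycles on algebraic varieties*, Ann. of Math. 108 (1978), 461–505.

[Hu] J. Huh, *Milnor numbers of projective hypersurfaces with isolated singularities*, Duke Math. J. 163 (2014), 1525–1548.

[HK] J.-M. Hwang and J. Keum, *Seshadri-exceptional foliations*, Math. Ann. 325 (2003), 287–297.

[Ko] J. Kollár et al., *Flips and abundance for algebraic threefolds*, Astérisque 211 (1992).

[La] R. Lazarsfeld, *Positivity in algebraic geometry II*, Springer, 2004.

[Na] M. Nakamaye, *Seshadri constants and the geometry of surfaces*, J. Reine Angew. Math. 564 (2003), 205–214; *Seshadri constants at very general points*, Trans. Amer. Math. Soc. 357 (2005), 3285–3297.
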